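\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OL}{\mathcal{OL}_\infty}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\vp}{\varphi}

\title{A Short Proof of Eckhardt's Theorem on $\mathcal{OL}_\infty$ Structure and Stably Finite Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eckhardt proved that a separable unital $C^*$-algebra $A$ with $\OL(A)<1.005$ has a separating family of irreducible, stably finite representations. We give a short proof, based on the norms of rows and columns of length two, which works whenever $\OL(A)<\sqrt{3/2}\approx 1.2247$. We also show that separability cannot be omitted.
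\end{abstract}

\section{Introduction}

The subject of this paper is the main theorem of Eckhardt's article \cite{Eck08} on the invariant $\OL$ of Junge, Ozawa and Ruan \cite{JOR}. We begin with the definition and with what is known.

For a $C^*$-algebra $A$, the number $\OL(A)$ is the infimum of those $\lambda>1$ with the following property: each finite subset of $A$ lies in the range of an injective linear map $\vp:B\to A$, where $B$ is a finite-dimensional $C^*$-algebra and
\[
\|\vp\|_{cb}\,\|\vp^{-1}:\vp(B)\to B\|_{cb}<\lambda .
\]
This number is finite exactly when $A$ is nuclear. Junge, Ozawa and Ruan showed that a unital $A$ is quasidiagonal if $\OL(A)=1$, and stably finite if $\OL(A)<(\frac{1+\sqrt5}{2})^{1/2}$ \cite[Theorems 3.2 and 3.4]{JOR}.

Eckhardt found that finiteness is then also visible in irreducible representations. By \cite[Theorem 5.4]{Eck08}, a separable unital $A$ with $\OL(A)<\lambda'$ has a separating family of irreducible, stably finite representations. Here $\lambda'$ is any number below $(\frac{1+\sqrt3}{2})^{1/2}$ that satisfies the explicit inequality \cite[(3.3)]{Eck08}; numbers below $1.005$ qualify. We prove the same conclusion under the hypothesis
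\[
\OL(A)<\sqrt{3/2}.
\]
Since $\frac{1+\sqrt3}{2}<\frac32$, this covers every admissible $\lambda'$.

The proof in \cite{Eck08}, which is the only one we know of, first perturbs $\vp$ and $\vp^{-1}$ to completely positive maps. It then uses the extension and factorization theorems for completely bounded maps to show that an almost completely isometric, completely positive map from $M_n$ into a direct sum is almost completely isometric into one summand. Representations to which this applies are built with Baire's theorem, the Wold decomposition and Kaplansky's density theorem. The perturbation theory is taken further in \cite{Eck09}.

Of these steps we keep only Baire's theorem, whose use here is Eckhardt's idea. The rest is replaced by an elementary inequality, Lemma \ref{lem:key}, proved directly from the definition. Two ingredients of that lemma are borrowed. Completing an element of $B$ to a contractive column and applying $\vp$ is a device of \cite{JOR} (see the proof of Theorem 3.2 there), and the lemma can be viewed as a local form of \cite[Theorem 3.4]{JOR}. The unitary equivalence of $a^*a$ and $aa^*$ in $B$ underlies both Eckhardt's argument and an argument of Ozawa reported in \cite[Section 3]{Eck08}. What we add is one more row estimate, which forces the new entry of the column to be large at a primitive ideal where we need it.

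Section 2 contains two lemmas, and Section 3 illustrates them. The main result is proved in Section 4, using only Section 2. In Section 5 we show that the separability hypothesis, which appears in \cite[Theorem 5.4]{Eck08} but not in the abstract or introduction of that paper, is necessary.

\section{Technical lemmas}

We first fix notation. Ideals are closed and two-sided. The space $\Prim(A)$ of kernels of irreducible representations carries the hull-kernel topology, whose open sets are the sets
\[
U_I=\{J\in\Prim(A): I\not\subset J\},\qquad I\text{ an ideal of }A.
\]
For $a\in A$ and $J\in\Prim(A)$, let $\|a\|_J$ be the norm of $a+J$ in $A/J$. We need three textbook facts.
\begin{enumerate}
\item[(P1)] The function $J\mapsto\|a\|_J$ is lower semicontinuous and attains the maximum value $\|a\|$ \cite[3.3.2 and 3.3.6]{Dix}.
\item[(P2)] $\Prim(A)$ is a Baire space \cite[Theorem 4.3.5]{Ped}.
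\item[(P3)] The map $J\mapsto M_k(J)$ is a homeomorphism of $\Prim(A)$ onto $\Prim(M_k(A))$, and $M_k(A)/M_k(J)\cong M_k(A/J)$.
\end{enumerate}
Recall also that a row with entries $a,b$ has norm $\|aa^*+bb^*\|^{1/2}$, while a column with these entries has norm $\|a^*a+b^*b\|^{1/2}$.

\begin{lemma}\label{lem:key}
Let $A$ be a unital $C^*$-algebra with $\OL(A)<\lambda$. Suppose that $x,y\in A$ satisfy $xx^*+yy^*\le1$ and $y\neq0$. Then there is a $J\in\Prim(A)$ such that $y\notin J$ and
\[
\|y\|^2\le\|1-x^*x\|_J+2(\lambda^2-1).
\]
\end{lemma}

\begin{proof}
Choose a finite-dimensional $C^*$-algebra $B$ and an injective linear map $\vp:B\to A$ whose range contains $x$ and $y$, scaled so that $\|\vp^{-1}\|_{cb}\le1$ and $\|\vp\|_{cb}<\lambda$. Write $x=\vp(a)$ and $y=\vp(b)$, and put $t=\lambda^2-1>0$. Applying $\vp^{-1}$ to the row $[\,x\ \ y\,]$ gives $aa^*+bb^*\le1$.

As $B$ is finite-dimensional, $a=u|a|$ for some unitary $u\in B$. Set $c=(bb^*)^{1/2}u$ and $z=\vp(c)$. Then
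\[
cc^*=bb^*\qquad\text{and}\qquad a^*a+c^*c=u^*(aa^*+bb^*)u\le1 .
\]
Applying $\vp$ to the column with entries $a,c$ gives $x^*x+z^*z\le\lambda^2$, that is,
\begin{equation}\label{eq:col}
z^*z\le t+(1-x^*x).
\end{equation}
Applying $\vp^{-1}$ to the row $[\,\sqrt t\,y\ \ z\,]$ and using (P1), we find $J\in\Prim(A)$ with
\begin{equation}\label{eq:row}
\lambda^2\|b\|^2=\|t\,bb^*+cc^*\|\le\|t\,yy^*+zz^*\|_J\le t\|y\|_J^2+\|z\|_J^2 .
\end{equation}
Since $\|c\|=\|b\|\ne0$, we have $\|z\|<\lambda\|b\|$, so \eqref{eq:row} forces $y\notin J$. Finally, $\|y\|\le1$, and so \eqref{eq:row} and \eqref{eq:col} give
\[
\|y\|^2\le\lambda^2\|b\|^2\le t+\|z\|_J^2\le 2t+\|1-x^*x\|_J.\qedhere
\]
\end{proof}

It follows that a contraction which is nearly an isometry on an open set is nearly a unitary there.

\begin{lemma}\label{lem:open}
Let $A$ be a unital $C^*$-algebra with $\OL(A)<\lambda$. Let $x\in A$ be a contraction, $U\subset\Prim(A)$ an open set and $\epsilon\geq0$. If $\|1-x^*x\|_J\le\epsilon$ for all $J\in U$, then
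\[
\|1-xx^*\|_J\le\epsilon+2(\lambda^2-1)\quad\text{for all }J\in U.
\]
\end{lemma}

\begin{proof}
Write $U=U_I$, let $(e_i)$ be an approximate unit of positive contractions for $I$, and set $y_i=(1-xx^*)^{1/2}e_i\in I$. Then $xx^*+y_iy_i^*\le1$, and each primitive ideal not containing $y_i$ belongs to $U$. By Lemma \ref{lem:key},
\[
\|y_i\|^2\le\epsilon+2(\lambda^2-1)\quad\text{for all }i .
\]
If $\pi$ is an irreducible representation with kernel $J\in U$, then $\pi(I)\ne0$, so $\pi(e_i)\to1$ strongly. Hence $\pi(y_i)\to\pi(1-xx^*)^{1/2}$ strongly, and $\|1-xx^*\|_J\le\sup_i\|y_i\|^2$.
\end{proof}

\section{First examples}

The case $\epsilon=0$ of Lemma \ref{lem:open} already gives lower bounds for $\OL$.

\begin{proposition}\label{prop:ideal}
Suppose that a unital $C^*$-algebra $A$ has a contraction $x$ and an ideal $I$ with $(1-x^*x)I=0$ and $(1-xx^*)I\ne0$. Then $\OL(A)\ge\sqrt{3/2}$.
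\end{proposition}

\begin{proof}
Primitive ideals are prime, so $x+J$ is an isometry for every $J\in U_I$. Choose $J\in\Prim(A)$ not containing $(1-xx^*)I$. Then $J\in U_I$, and $1-xx^*$ is a nonzero projection modulo $J$. Lemma \ref{lem:open} gives $1\le2(\lambda^2-1)$ for every $\lambda>\OL(A)$.
\end{proof}

This contains \cite[Theorem 3.1]{Eck08}: in the notation used there, take $I=\ker\sigma$ and $x=x_n$ with $n$ large.

\begin{example}
Let $s$ be the unilateral shift. Eckhardt's first example of a nuclear, quasidiagonal algebra with $\OL>1$ is $C^*(s\oplus s^*)$. Taking $x=s\oplus s^*$ and $I=K(\ell^2)\oplus0$, we get $\OL(C^*(s\oplus s^*))\ge\sqrt{3/2}$.
\end{example}

\section{Irreducible Representations and $\mathcal{OL}_\infty$}

We now turn to the main theorem, with the terminology of \cite{Eck08}.

\begin{definition}
A unital $C^*$-algebra $C$ is \emph{finite} if $v^*v=1$ implies $vv^*=1$ for $v\in C$, and \emph{stably finite} if every $M_k(C)$ is finite. A representation is (stably) finite if its image is.
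\end{definition}

\begin{theorem}\label{thm:main}
Let $A$ be a separable unital $C^*$-algebra with $\OL(A)<\sqrt{3/2}$. Then $A/J$ is stably finite for all $J$ in a dense $G_\delta$ subset of $\Prim(A)$. In particular, $A$ has a separating family of irreducible, stably finite representations.
\end{theorem}

\begin{proof}
Fix $\lambda>\OL(A)$ and $\epsilon>0$ with $2\epsilon+2(\lambda^2-1)<1$. Let $(x_n)$ be a dense sequence in the unit ball of $A$, and put
\[
Z_n=\{J\in\Prim(A):\|1-x_n^*x_n\|_J\le\epsilon\}.
\]
Each $Z_n$ is closed by (P1), so its boundary $\partial Z_n$ is closed and nowhere dense.

We claim that $A/J$ is finite whenever $J\notin\bigcup_n\partial Z_n$. Let $v\in A/J$ be an isometry. The unit ball of $A$ has dense image in that of $A/J$, so $\|(x_n+J)-v\|\le\epsilon/2$ for some $n$. Then $J\in Z_n$, and hence $J$ is an interior point of $Z_n$. Lemma \ref{lem:open}, applied to the interior of $Z_n$, gives
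\[
\|1-vv^*\|\le\epsilon+\|1-x_nx_n^*\|_J\le2\epsilon+2(\lambda^2-1)<1 .
\]
Since $1-vv^*$ is a projection, it is zero. This proves the claim.

Replacing the maps $\vp:B\to A$ by $\mathrm{id}_{M_k}\otimes\vp$ shows that $\OL(M_k(A))\le\OL(A)$, so the claim applies to every $M_k(A)$. By (P3) we obtain countably many closed, nowhere dense subsets of $\Prim(A)$, outside which $M_k(A/J)$ is finite for all $k$. By (P2) the complement $X$ of their union is a dense $G_\delta$. If $0\ne a\in A$, the nonempty open set $\{J:a\notin J\}$ meets $X$. Thus the irreducible representations with kernels in $X$ form a separating family.
\end{proof}

\section{Questions and Remarks}

Separability was used only to apply Baire's theorem, but it cannot be avoided. To see this we place one obstruction of the type $s\oplus s^*$ over each point of $[0,1]$. The building block is the inclusion of $C^*(s\oplus s^*)$ in the algebra $E$ below, considered in \cite[Section 4]{Eck08}. Inductive limits over the finite subsets of an uncountable set are a known source of nonseparable counterexamples; see \cite{Kat}.

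We use two results. A separable nuclear $C^*$-algebra with a separating family of quasidiagonal irreducible representations is a strong NF algebra \cite[Corollary 1.3]{BK}. In particular, its finite subsets can be approximated arbitrarily well from completely isometric copies of finite-dimensional $C^*$-algebras. Any $C^*$-algebra with this last property has $\OL=1$ \cite[Section 1]{JOR}.

\begin{proposition}\label{prop:nonsep}
There is a nonseparable unital $C^*$-algebra $A$ with $\OL(A)=1$ whose finite irreducible representations do not form a separating family.
\end{proposition}

\begin{proof}
Let $u$ be the bilateral shift $\delta_n\mapsto\delta_{n+1}$ on $H=\ell^2(\mathbb Z)$, and let $E=C^*(u)+K(H)$. Let $P$, $e_+$ and $e_-$ be the projections onto $\overline{\mathrm{span}}\{\delta_n:n\ge0\}$, $\mathbb C\delta_0$ and $\mathbb C\delta_{-1}$. The elements $e_\pm$ and $v=u(1-e_-)$ of $E$ commute with $P$, and
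\[
v^*v=1-e_-,\qquad vv^*=1-e_+ .
\]
For a finite set $F\subset[0,1]$, let $E^{\otimes F}\subset B(H^{\otimes F})$ be the spatial tensor power. For $t\in F$, let $P_t$ be $P$ acting on the factor indexed by $t$. Define
\[
A_F=\{f\in C([0,1],E^{\otimes F}): f(t)P_t=P_tf(t)\text{ for all }t\in F\}.
\]
For $F\subset G$, embed $A_F$ in $A_G$ by $f\mapsto f\otimes(e_++e_-)^{\otimes(G\setminus F)}$. Let $A_\infty$ be the inductive limit and $A$ its unitization.

Each $A_F$ is separable and of type I, being a subalgebra of $C([0,1],E^{\otimes F})$, and so it is nuclear. The evaluations at points outside $F$ form a separating family of irreducible representations with image $E^{\otimes F}$. They are quasidiagonal. Indeed, $u$ is a compact perturbation of a diagonal operator by the Weyl--von Neumann--Berg theorem, so there are finite rank projections increasing to $1$ that asymptotically commute with $E$, and their tensor powers do the same for $E^{\otimes F}$. Hence the subalgebras $A_F+\mathbb C1\cong A_F\oplus\mathbb C$ are strong NF. They are directed with dense union in $A$, so $\OL(A)=1$.

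Let $q\ne0$ be the unit of $A_\emptyset=C[0,1]$, and let $\pi$ be an irreducible representation of $A$ with $\pi(q)\neq0$. We show that $\pi$ is not finite. The restriction of $\pi$ to the ideal $A_\infty$ is irreducible, and $C[0,1]$ acts on $A_\infty$ by central multipliers. So there is a $t\in[0,1]$ with $\pi(gf)=g(t)\pi(f)$ for all $g\in C[0,1]$ and $f\in A_\infty$. Consequently $\pi(f)=0$ whenever $f\in A_F$ and $f(t)=0$.

Regard $e_\pm$ and $v$ as constant functions in $A_{\{t\}}$, so that $q=e_++e_-$. If $t\in F$ and $f\in A_F$, then $(e_+fe_-)(t)=0$, because $f(t)$ commutes with $P_t$. Thus $\pi(e_+)\pi(A_\infty)\pi(e_-)=0$. By irreducibility, and since $\pi(q)\neq0$, exactly one of $\pi(e_+)$ and $\pi(e_-)$ is zero. Let $r$ be the unit of $A_{\{t\}}$ and put $w=v+1-r\in A$. Then $w^*w=1-e_-$ and $ww^*=1-e_+$, so one of $\pi(w)$ and $\pi(w)^*$ is a nonunitary isometry.

Therefore every finite irreducible representation of $A$ annihilates $q$. By Theorem \ref{thm:main}, $A$ is not separable.
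\end{proof}

Blackadar and Kirchberg leave open in \cite[Section 5]{BK} whether a nonseparable inner quasidiagonal $C^*$-algebra must have a separating family of quasidiagonal irreducible representations. The algebra above shows that it need not. It is inner quasidiagonal, because this property passes to inductive limits with injective connecting maps \cite[Corollary 5.3]{BK}, and quasidiagonal representations are finite.

We do not know the best constant in Theorem \ref{thm:main}. Comparison with \cite[Theorem 3.4]{JOR} suggests the following.

\begin{question}
Does Theorem \ref{thm:main} remain true with $(\frac{1+\sqrt5}{2})^{1/2}\approx1.272$ in place of $\sqrt{3/2}$?
\end{question}

\end{document}
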